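\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hearing pseudoconvexity: a short proof]{A short proof that
pseudoconvexity can be heard in Lipschitz domains with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a domain with holes $\Omega=\wt\Omega\setminus\ol D$ in a Stein
manifold. Fu, Laurent-Thi\'ebaut and Shaw proved that the spectrum of the
$\dbar$-Neumann Laplacian on $\Omega$ decides whether $\wt\Omega$ and $D$ are
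both pseudoconvex, provided $b\wt\Omega$ is Lipschitz and $bD$ is $C^2$. We give
a short proof of their theorem. One direction is an induction in a Koszul
complex. The other follows from H\"ormander's $L^2$ estimate and a convolution
identity. The Levi form never appears, so the proof also applies when $bD$ is
only Lipschitz, as those authors conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

H\"ormander's existence theorem \cite{Ho65} says that the groups
$H^{p,q}_{L^2}(U)$, $q\ge1$, vanish when $U$ is a relatively compact
pseudoconvex open set in a Stein manifold. If $U$ is the interior of its
closure, these groups also detect pseudoconvexity. For ordinary cohomology this
converse goes back to Serre, Laufer and Siu \cite{Se53,La66,Si67}. Fu
\cite{Fu05,Fu10} treated the $L^2$ version and expressed it in spectral terms.

Removing a hole from a pseudoconvex domain creates a pseudoconcave boundary,
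where H\"ormander's estimate does not apply. Shaw \cite{Sh85,Sh10} developed the
$L^2$ theory for such annuli. Fu, Laurent-Thi\'ebaut and Shaw \cite{FLS} then
found the following characterization. Let $\Omega=\wt\Omega\setminus\ol D$ have
complex dimension $n$, where $D\Subset\wt\Omega$, the complement of $\wt\Omega$
and the set $\wt\Omega\setminus D$ are connected, $b\wt\Omega$ is Lipschitz and
$bD$ is $C^2$. For $n\ge3$, the sets $\wt\Omega$ and $D$ are both pseudoconvex
exactly when the $\dbar$-Neumann Laplacians $\square_{p,q}$, $1\le q\le n-2$, on
$\Omega$ are invertible. For $n=2$ the condition is that the spectrum of
$\square_{p,1}$ does not accumulate at $0$.

The proof in \cite{FLS} transfers the problem from $\Omega$ to $\wt\Omega$ and
$D$, and then has two substantial steps. Necessity of pseudoconvexity uses
families of explicit singular forms, an induction over nested spaces of such
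forms, and a lemma on restriction to complex lines. Sufficiency is deduced from
Harrington's $W^1$ estimates on the hole \cite{Ha09}, which extend those of Kohn
\cite{Ko73}. Chakrabarti and Harrington later gave another proof of sufficiency,
for $C^{1,1}$ holes in $\C^n$, by establishing a Morrey--Kohn--H\"ormander
identity for pseudoconcave boundaries \cite{CH1}. They also organized the
transfer into exact sequences \cite{CH2}. Certain Lipschitz holes, among them
product domains, were treated in \cite{CLS}. The general Lipschitz case is
conjectured in \cite[Remark~5.10]{FLS}, and we know of no earlier proof of it.

In this paper we replace both steps by short arguments, and obtain the theorem
for all Lipschitz holes (Theorems~\ref{th:coh} and~\ref{th:spec}). For
necessity, a single lemma about an abstract $\dbar$-complex serves for both
boundaries. It needs no explicit forms and no restriction to subvarieties. For
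sufficiency, we solve $\dbar u=f$ in $W^1(D)$ as follows. Locally, $f$ is a sum
of convolutions of $f$ and its first derivatives with kernels that are supported
in a cone and gain one derivative. We apply H\"ormander's theorem to $f$ and to
each derivative, and convolve the solutions with the same kernels. A large
weight makes the error in patching these local solutions a contraction.

Several ingredients are borrowed. The transfer arguments are those of
\cite{LS13,FLS,CH2}; we prove the few cases that we need. The Koszul induction
is H\"ormander's \cite{Ho67}, and annihilating finite dimensional cohomology by
a polynomial is a device found in Laufer's work \cite{La75}. The convolution
identity is Sobolev's integral representation, of the kind used by Calder\'on
\cite{Ca61}. Shi and Yao \cite{SY} have constructed related antiderivatives with
support constraints. Absorbing errors by a large weight is Kohn's idea
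\cite{Ko73}. Our main contribution is the way these last two ideas are combined
in Theorem~\ref{th:W1}, which removes the need for any integration by parts at
the boundary.

The paper is arranged as follows. Section~\ref{s:dual} states the classical
results that we use. Section~\ref{s:nec} proves necessity, first for the outside
boundary and then for the inside one. Section~\ref{s:suf} solves $\dbar$ in
$W^1$ on the hole and deduces sufficiency. Section~\ref{s:hear} assembles the
characterization and gives its spectral form.

\section{$L^2$ cohomology and duality}\label{s:dual}

Throughout, $X$ is a connected Stein manifold of dimension $n\ge2$ with a
hermitian metric, $D\Subset\wt\Omega\Subset X$ are open sets, and
$\Omega=\wt\Omega\setminus\ol D$. We fix $0\le p\le n$ and put $r=n-p$. We also
fix $\chi\in C_c^\infty(\wt\Omega)$ equal to $1$ near $\ol D$. Closed and exact
forms are understood with respect to $\dbar$.

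Coordinate balls are taken relatively compact in their charts. An open set
$U\Subset X$ is \emph{pseudoconvex} if $U\cap B$ is pseudoconvex in $\C^n$ for
every coordinate ball $B$. By \cite{DG}, this is the same as $U$ being Stein.
The boundary $bU$ is \emph{Lipschitz} if $U$ is locally the region on one side
of a Lipschitz graph. In that case $bU$ has measure zero and $U$ is the interior
of $\ol U$. Moreover, each point of $\ol U$ is the center of coordinate balls
$B'\Subset B$ for which
\begin{equation}\label{eq:cone}
z-\Gamma\subset U\cap B\qquad\text{for all }z\in U\cap B',
\end{equation}
where $\Gamma$ is some truncated open cone with vertex $0$.

On $L^2$ forms on $U$, let $\dbar$ be the operator with maximal domain, and let
$\dbar_c$ be the closure of its restriction to test forms. Their cohomology
groups are $H^{p,q}_{L^2}(U)$ and $H^{p,q}_{c}(U)$. Such a group is Hausdorff
when the corresponding range is closed, and this is automatic if the group is
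finite dimensional. Forms in $\dom\dbar_c$ are always extended by zero to $X$;
this extension commutes with $\dbar$.

We use the following classical results. Here $q\ge1$, and $p$ is arbitrary.

\begin{itemize}
\item[(A)] \cite[Lemma~4.4.1]{Ho90} Let $V\subset\C^n$ be pseudoconvex, and let
$\psi\in C^2(V)$ satisfy
$i\partial\dbar\psi\ge c\,i\partial\dbar|z|^2$ with $c>0$. Every closed
$(p,q)$-form $f\in L^2(V,e^{-\psi})$ equals $\dbar w$ for some $w$ with
\[
\int_V|w|^2e^{-\psi}\le\frac2c\int_V|f|^2e^{-\psi}.
\]
\item[(B)] If $U\Subset X$ is pseudoconvex, then $H^{p,q}_{L^2}(U)=0$
\cite{Ho65}, \cite[Ch.~VIII, \S6]{De}. On $X$, every closed $(p,q)$-form in
$L^2_{\rm loc}$ is $\dbar$ of a form in $L^2_{\rm loc}$
\cite[Theorem~5.2.4]{Ho90}.
\item[(C)] (Hartogs phenomenon \cite{Se53,Se55}.) A closed $L^2$ form of
bidegree $(p,1)$ with compact support in $X$ is $\dbar$ of a compactly supported
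$L^2$ form. Consequently, if $\Omega$ is connected, holomorphic $p$-forms on
$\Omega$ extend holomorphically to $\wt\Omega$.
\item[(D)] Let $\vartheta$ be the formal adjoint of $\dbar$. If $v$, $\dbar v$
and $\vartheta v$ are in $L^2_{\rm loc}$, then $v\in W^1_{\rm loc}$, by interior
ellipticity. If $bD$ is Lipschitz, forms in $W^1(D)$ have $W^1$ extensions with
compact support in $\wt\Omega$ \cite{Ca61}.
\end{itemize}

The conjugate-linear Hodge star carries the Hilbert space adjoint $\dbar^*$ to
$\pm\dbar_c$. The closed range theorem therefore gives $L^2$ Serre duality on
any open $U\Subset X$ (see \cite{CS12}), in the following form.

\begin{itemize}
\item[(E)] For the pairing $\int_Uf\wedge g$, the closure of the range of either
of $\dbar$, $\dbar_c$ is the annihilator of the kernel of the other. The group
$H^{p,q}_{L^2}(U)$ is Hausdorff if and only if $H^{r,n-q+1}_c(U)$ is. If
$H^{p,q}_{L^2}(U)$ and $H^{r,n-q}_c(U)$ are both Hausdorff, they have the same
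dimension.
\end{itemize}

We shall study two conditions on $\Omega$:
\begin{itemize}
\item[(V)] $H^{p,q}_{L^2}(\Omega)=0$ for $1\le q\le n-2$, and
$H^{p,n-1}_{L^2}(\Omega)$ is Hausdorff;
\item[(F)] $\dim H^{p,q}_{L^2}(\Omega)<\infty$ for $1\le q\le n-2$, and
$H^{p,n-1}_{L^2}(\Omega)$ is Hausdorff.
\end{itemize}
By (E), condition (V), respectively (F), is equivalent to
\begin{equation}\label{eq:dual}
\begin{gathered}
H^{r,s}_c(\Omega)\text{ is zero, respectively finite dimensional, for }
2\le s\le n-1,\\
\text{and }H^{r,n}_c(\Omega)\text{ is Hausdorff.}
\end{gathered}
\end{equation}

Finally, we recall Friedrichs' lemma.

\begin{lem}\label{lm:fr}
\textup{(i)} If $b\wt\Omega$ is Lipschitz, $v,\dbar v\in L^2(X)$, and $v=0$
outside $\wt\Omega$, then $v\in\dom\dbar_c$ on $\wt\Omega$.

\textup{(ii)} If $bD$ is Lipschitz, $v\in\dom\dbar_c$ on $\wt\Omega$, and $v=0$
on $D$, then $v\in\dom\dbar_c$ on $\Omega$.
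\end{lem}

\begin{proof}
For (i), split $v$ by a partition of unity. Move each boundary piece into the
domain by a small translation transverse to the graph, and mollify. Both
operations commute with $\dbar$. For (ii), treat $\chi v$ in the same way. The
form $(1-\chi)v$ is the graph limit of $(1-\chi)v_\nu$, where the $v_\nu$ are
test forms on $\wt\Omega$ approximating $v$.
\end{proof}

\section{Necessity of pseudoconvexity by the Koszul complex}\label{s:nec}

\subsection{A criterion for pseudoconvexity}

\begin{lem}\label{lm:koszul}
Let $U\Subset X$ be the interior of its closure. For $0\le q\le n$, let $A^q$ be
a $C^\infty(X)$-module of $L^2$ forms of bidegree $(p,q)$ on $U$. Assume that
$\dbar A^q\subset A^{q+1}$ and that $A^0$ contains the restrictions of the
holomorphic $p$-forms on $X$. If $H^q(A^\bullet)$ is finite dimensional for
$1\le q\le n$, then $U$ is pseudoconvex.
\end{lem}

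\begin{proof}
A nonconstant holomorphic function on $X$ acts by multiplication on the finite
dimensional space $\bigoplus_{q\ge1}H^q(A^\bullet)$. Some nonzero polynomial in
this function acts as zero. Thus there is a holomorphic $P\not\equiv0$ on $X$
such that $Pv\in\dbar A^{q-1}$ for every closed $v\in A^q$, $q\ge1$. Fix also a
holomorphic $p$-form $\alpha\not\equiv0$ on $X$.

Let $a\in X\setminus\ol U$. Choose holomorphic functions $g_1,\dots,g_N$ on $X$
that vanish at $a$ and have no common zero on $\ol U$. Choose
$\gamma_j\in C^\infty(X)$ with $\sum g_j\gamma_j=1$ on $U$. On
$A^q\otimes\Lambda^k\C^N$, let $\dbar$ act on the first factor. On the second
factor, let $\iota$ be contraction with $(g_j)$ and let $\gamma$ be exterior
multiplication by $(\gamma_j)$. Then
\[
\iota^2=0,\qquad \iota\dbar=\dbar\iota,\qquad \iota\gamma+\gamma\iota=I.
\]

We show by descending induction on $q$ that \emph{if
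$w\in A^q\otimes\Lambda^k\C^N$ is closed and $\iota w=0$, then
$P^{n-q}w=\iota v$ for a closed $v\in A^q\otimes\Lambda^{k+1}\C^N$.} For $q=n$
take $v=\gamma w$. For $q<n$, the element $w'=\dbar(\gamma w)$ is closed and
$\iota w'=\dbar w=0$. Hence $P^{n-q-1}w'=\iota v'$ with $v'$ closed of degree
$q+1$. Write $Pv'=\dbar y$. Then $v=P^{n-q}\gamma w-\iota y$ is closed and
$\iota v=P^{n-q}w$.

Taking $q=k=0$ and $w=\alpha$, we find holomorphic $p$-forms $h_j$ on $U$ with
\begin{equation}\label{eq:div}
P^n\alpha=g_1h_1+\dots+g_Nh_N.
\end{equation}

Suppose that $U\cap B$ is not a domain of holomorphy for some coordinate ball
$B$. By definition \cite[Definition~2.5.1]{Ho90}, all holomorphic functions on
$U\cap B$ then continue, from a fixed nonempty open subset, to one connected
open set $V\not\subset U\cap B$. Since $B$ is a domain of holomorphy,
$V\subset B$. Thus $V\not\subset U$, and so $V\not\subset\ol U$. Pick
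$a\in V\setminus\ol U$ at which $P\alpha\ne0$. The identity \eqref{eq:div} for
this $a$ continues to $V$, and evaluating it at $a$ gives a contradiction.
\end{proof}

\subsection{The outside boundary}

\begin{prop}\label{pr:out}
If $b\wt\Omega$ is Lipschitz, $X\setminus\ol{\wt\Omega}$ is connected, and
\textup{(F)} holds, then $\wt\Omega$ is pseudoconvex.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lm:koszul} to the complex $\dom\dbar$ on $\wt\Omega$. Let
$f$ be a closed $L^2$ form of bidegree $(p,q)$ on $\wt\Omega$, $q\ge1$. If
$f=\dbar u$ on $\Omega$ with $u\in L^2$, then $f-\dbar((1-\chi)u)$ is closed and
has compact support in $\wt\Omega$, so it is exact by (B). Hence restriction
$H^{p,q}_{L^2}(\wt\Omega)\to H^{p,q}_{L^2}(\Omega)$ is injective. This gives
finite dimension for $q\le n-2$. For $q=n$, the zero extension of $f$ is closed
on $X$, so $f$ is exact by (B).

For $q=n-1$ we show that $f|_\Omega$ is exact. By (F) and (E), it suffices to
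check that $\int_\Omega f\wedge g=0$ for every $(r,1)$-form $g\in\ker\dbar_c$ on
$\Omega$. By (C), $g=\dbar v$ with $v$ compactly supported in $X$. On the
connected set $X\setminus\ol{\wt\Omega}$, the form $v$ is holomorphic and
vanishes on a nonempty open subset, so it is zero. By Lemma~\ref{lm:fr}(i),
$v\in\dom\dbar_c$ on $\wt\Omega$. Therefore
$\int_\Omega f\wedge g=\int_{\wt\Omega}f\wedge\dbar_cv=0$.
\end{proof}

\subsection{The inside boundary}

\begin{prop}\label{pr:in}
If $bD$ is Lipschitz, $\Omega$ is connected, and \textup{(F)} holds, then $D$ is
pseudoconvex.
\end{prop}

\begin{proof}
Consider the $(r,s)$-forms $v$ with compact support in $\wt\Omega$ and with
$v,\dbar v\in L^2$. Let $A^s$ be the space of their restrictions to $D$. We
apply Lemma~\ref{lm:koszul} to this complex, with $r$ in place of $p$.

Let $s\ge1$. If such a form $v$ is closed on $D$, then by Lemma~\ref{lm:fr}(ii)
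the form $\dbar v$ defines a class $\beta(v)\in H^{r,s+1}_c(\Omega)$. Suppose
that $\beta(v)=0$, say $\dbar v=\dbar_cv'$ with $v'\in\dom\dbar_c$ on $\Omega$.
Then $v-v'$ is closed on $X$, so $v-v'=\dbar u$ by (B), and $v=\dbar(\chi u)$ on
$D$. It follows that $\dim H^s(A^\bullet)$ is at most the rank of $\beta$.

This rank is finite for $s\le n-2$ by \eqref{eq:dual}, and it is zero for $s=n$.
Let $s=n-1$. Every holomorphic $L^2$ $p$-form $h$ on $\Omega$ extends to
$\wt\Omega$ by (C), so
\[
\int_\Omega h\wedge\dbar v=\int_{\wt\Omega}h\wedge\dbar v=0.
\]
By (E), $\dbar v$ lies in the closure of the range of $\dbar_c$ on $\Omega$.
That range is closed by \eqref{eq:dual}, so again $\beta=0$.
\end{proof}

\section{Sufficiency of pseudoconvexity by $W^1$ cohomology}\label{s:suf}

We begin with the convolution identity. Below, $\delta$ is the Dirac mass at the
origin and $\partial_k=\partial/\partial x_k$.

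\begin{lem}\label{lm:kernel}
Let $\Gamma\subset\R^m$ be a truncated open cone with vertex $0$, and let
$\varphi$ be a real Lipschitz function on $\R^m$. For $t\ge1$ there are
$K^t_0,\dots,K^t_m\in L^1(\R^m)$, with compact support in $\Gamma\cup\{0\}$,
such that
\begin{equation}\label{eq:delta}
\delta=K_0^t+t^{-1}\sum_{k=1}^m\partial_kK_k^t
\end{equation}
and, for $0\le k\le m$ and all compactly supported $w\in L^2(\R^m)$,
\begin{equation}\label{eq:gain}
\int\big(|K_k^t*w|^2+t^{-2}|\nabla(K_k^t*w)|^2\big)e^{-t\varphi}
\le C\int|w|^2e^{-t\varphi},
\end{equation}
where $C$ is independent of $t$ and $w$.
\end{lem}

\begin{proof}
Take $\eta\in C_c^\infty(\Gamma)$ with $\int\eta=1$. Put $\eta_k=x_k\eta$ and
\[
K_0=\eta,\qquad K_k(x)=\int_0^1s^{-m}\eta_k(x/s)\,ds\quad(k\ge1),\qquad
K_k^t(x)=t^mK_k(tx).
\]
These functions are integrable and have the stated support. For $k\ge1$ we have
$\widehat K_k(\xi)=\int_0^1\widehat\eta_k(s\xi)\,ds$ and
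$\widehat\eta_k=i\partial_k\widehat\eta$. Hence
\[
\sum_{k=1}^m i\xi_k\widehat K_k(\xi)
=-\int_0^1\frac{d}{ds}\widehat\eta(s\xi)\,ds=1-\widehat K_0(\xi).
\]
Replacing $\xi$ by $\xi/t$ gives \eqref{eq:delta}.

Since $\widehat\eta_k$ decreases rapidly,
\[
|\widehat K_k(\xi)|\le C\int_0^1\frac{ds}{(1+s|\xi|)^2}=\frac{C}{1+|\xi|},
\]
and $\widehat K_0$ obeys the same bound. Plancherel's theorem now gives
\eqref{eq:gain} with $\varphi=0$. For general $\varphi$, write $w=\sum w1_Q$,
where $Q$ runs over a grid of cubes of side $1/t$. The function $K_k^t*(w1_Q)$
is supported in a concentric cube $Q^*$ of side $C/t$. Both the overlap of the
cubes $Q^*$ and the oscillation of $t\varphi$ on each of them are bounded
independently of $t$. Applying the unweighted estimate to each $w1_Q$ and
summing proves \eqref{eq:gain}.
\end{proof}

\begin{thm}\label{th:W1}
Let $D\Subset X$ be pseudoconvex with Lipschitz boundary. Every closed form
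$f\in W^1(D)$ of bidegree $(p,q)$, $q\ge1$, equals $\dbar u$ for some
$u\in W^1(D)$.
\end{thm}

\begin{proof}
Fix a smooth strictly plurisubharmonic function $\varphi$ on $X$ and a smooth
connection $\nabla$ on forms. For $t\ge1$ and open $V\subset D$, put
\[
\|f\|_{t,V}^2=\int_V\big(|f|^2+t^{-2}|\nabla f|^2\big)e^{-t\varphi}.
\]
For fixed $t$ this norm is equivalent to the $W^1$ norm. Two facts hold
uniformly in $t$: exterior multiplication by a fixed smooth form is bounded, and
on a coordinate ball the norm is comparable to its Euclidean version. Constants
$C$ below are independent of $t$ and $f$.

Cover $\ol D$ by finitely many balls $B_j'\Subset B_j$ satisfying
\eqref{eq:cone} for $U=D$, with cones $\Gamma_j$. Fix $j$, and let
$x_1,\dots,x_{2n}$ be the real coordinates on $B_j$. Derivatives and
convolutions act on the coefficients of forms, and so commute with $\dbar$.
In particular,
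\[
f_0=f,\qquad f_k=t^{-1}\partial_kf\quad(1\le k\le2n)
\]
are closed $L^2$ forms on the pseudoconvex set $D\cap B_j$. By (A) with
$\psi=t\varphi$, there are forms $w_k$ on $D\cap B_j$ with
\[
\dbar w_k=f_k,\qquad
\int_{D\cap B_j}|w_k|^2e^{-t\varphi}\le\frac Ct\,\|f\|_{t,D}^2 .
\]
Extend the $w_k$ by zero. Take the kernels of Lemma~\ref{lm:kernel} for
$\Gamma_j$ and a Lipschitz extension of $\varphi|_{B_j}$, and set
\[
u_j=\sum_{k=0}^{2n}K_k^t*w_k .
\]
For $z\in D\cap B_j'$, the set $z-\supp K_k^t$ is a compact subset of
$D\cap B_j$, by \eqref{eq:cone}. Thus near $z$ the convolutions involve only
points where $\dbar w_k=f_k$. By \eqref{eq:delta} and \eqref{eq:gain},
\[
\dbar u_j=\sum_{k=0}^{2n}K_k^t*f_k=f\quad\text{on }D\cap B_j',\qquad
\|u_j\|_{t,D\cap B_j'}\le Ct^{-1/2}\|f\|_{t,D}.
\]

Choose $\chi_j\in C_c^\infty(B_j')$, independent of $t$, with $\sum\chi_j=1$
near $\ol D$. Put
\[
Sf=\sum_j\chi_ju_j,\qquad Rf=f-\dbar Sf=-\sum_j\dbar\chi_j\wedge u_j .
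\]
Then $Rf$ is again a closed form in $W^1(D)$, and
\[
\|Sf\|_{t,D}+\|Rf\|_{t,D}\le Ct^{-1/2}\|f\|_{t,D}.
\]
Fix $t$ with $Ct^{-1/2}\le\frac12$ and iterate. The series
$u=\sum_{\nu\ge0}SR^\nu f$ converges in $W^1(D)$, and
$\dbar u=\sum_{\nu\ge0}(R^\nu f-R^{\nu+1}f)=f$.
\end{proof}

The next statement requires no regularity of $b\wt\Omega$ and no connectedness.

\begin{prop}\label{pr:suf}
If $\wt\Omega$ and $D$ are pseudoconvex and $bD$ is Lipschitz, then
\textup{(V)} holds.
\end{prop}

\begin{proof}
We verify \eqref{eq:dual}. Let $g\in\ker\dbar_c$ on $\Omega$ have bidegree
$(r,s)$, $2\le s\le n$. If $s=n$, assume also that $g$ lies in the closure of
the range of $\dbar_c$. We must show that $g$ lies in the range.

Extended by zero, $g$ has the same properties on $\wt\Omega$. By (B) and (E),
$H^{r,s}_c(\wt\Omega)$ is zero for $s<n$ and Hausdorff for $s=n$. Hence
$g=\dbar_cv$ on $\wt\Omega$. Choose $v$ orthogonal to $\ker\dbar_c$. Then
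$\vartheta v=0$, so $v|_D\in W^1(D)$ by (D). The form $v|_D$ is closed and has
bidegree $(r,s-1)$ with $s-1\ge1$. By Theorem~\ref{th:W1} and (D), there is a
$W^1$ form $u$, compactly supported in $\wt\Omega$, with $\dbar u=v$ on $D$.

Now $v-\dbar u$ belongs to $\dom\dbar_c$ on $\wt\Omega$ and vanishes on $D$. By
Lemma~\ref{lm:fr}(ii) it belongs to $\dom\dbar_c$ on $\Omega$, and
$\dbar_c(v-\dbar u)=g$.
\end{proof}

\section{Hearing pseudoconvexity}\label{s:hear}

\begin{thm}\label{th:coh}
Let $X$ be a hermitian Stein manifold of dimension $n\ge2$. Let
$\wt\Omega\Subset X$ be a domain and $D\Subset\wt\Omega$ an open set, both with
Lipschitz boundary, such that $X\setminus\wt\Omega$ and $\wt\Omega\setminus D$
are connected. Put $\Omega=\wt\Omega\setminus\ol D$ and fix $0\le p\le n$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\wt\Omega$ and $D$ are pseudoconvex;
\item[(b)] $H^{p,q}_{L^2}(\Omega)=0$ for $1\le q\le n-2$, and
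$H^{p,n-1}_{L^2}(\Omega)$ is Hausdorff;
\item[(c)] $\dim H^{p,q}_{L^2}(\Omega)<\infty$ for $1\le q\le n-2$, and
$H^{p,n-1}_{L^2}(\Omega)$ is Hausdorff.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{pr:suf} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
trivial. Each side of a Lipschitz boundary is connected near each boundary
point, so $X\setminus\ol{\wt\Omega}$ and $\Omega$ are connected.
Propositions~\ref{pr:out} and~\ref{pr:in} then give (c)$\Rightarrow$(a).
\end{proof}

It remains to translate this into spectral language (compare
\cite[\S1.1]{Ho65} and \cite[\S2]{Fu10}). Write $T_q$ for $\dbar$ on $L^2$ forms
of bidegree $(p,q)$ on $\Omega$. The $\dbar$-Neumann Laplacian is
$\square_{p,q}=T_{q-1}T_{q-1}^*+T_q^*T_q$. We denote its spectrum by
$\sigma(\square_{p,q})$ and its essential spectrum by $\sigma_e(\square_{p,q})$.

The operator $\square_{p,q}$ is the orthogonal sum of its restrictions to its
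kernel and to the closures of the ranges of $T_{q-1}$ and $T_q^*$. The last two
restrictions are injective. They are bounded below by a positive constant
exactly when $T_{q-1}$, respectively $T_q$, has closed range. Hence $0$ is not a
limit point of $\sigma(\square_{p,q})$ if and only if $T_{q-1}$ and $T_q$ both
have closed range. In that case
$\ker\square_{p,q}\cong H^{p,q}_{L^2}(\Omega)$. Thus
$0\notin\sigma(\square_{p,q})$, respectively $0\notin\sigma_e(\square_{p,q})$,
means that both ranges are closed and this group is zero, respectively finite
dimensional.

\begin{thm}\label{th:spec}
Under the hypotheses of Theorem~\ref{th:coh}, the sets $\wt\Omega$ and $D$ are
both pseudoconvex if and only if
\begin{enumerate}
\item[(d)] $0\notin\sigma(\square_{p,q})$ for $1\le q\le n-2$, when $n\ge3$;\\
$0$ is not a limit point of $\sigma(\square_{p,1})$, when $n=2$.
\end{enumerate}
For $n\ge3$ one may replace $\sigma$ by $\sigma_e$ in \textup{(d)}.

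Moreover, suppose only that $D\Subset\wt\Omega\Subset X$ are pseudoconvex and
that $bD$ is Lipschitz. Then there is $c>0$ such that, for all $p$,
\[
\inf\sigma(\square_{p,q})\ge c\quad(1\le q\le n-2),\qquad
\sigma(\square_{p,n-1})\cap(0,c)=\emptyset .
\]
\end{thm}

\begin{proof}
The operator $T_{n-1}$ is onto, by extension by zero and (B). Also,
$H^{p,n-1}_{L^2}(\Omega)$ is Hausdorff exactly when $T_{n-2}$ has closed range.
The preceding discussion therefore shows that (d) is equivalent to (b), and that
for $n\ge3$ its version with $\sigma_e$ is equivalent to (c). Now apply
Theorem~\ref{th:coh}. The last assertion follows in the same way from
Proposition~\ref{pr:suf}.
\end{proof}

\begin{rem}
Since a $C^2$ boundary is Lipschitz, Theorems~\ref{th:coh} and~\ref{th:spec}
contain the characterization in \cite[Corollary~5.4, Theorems~5.6 and~5.7]{FLS}.
They also prove the conjecture of \cite[Remark~5.10]{FLS}. For $n=2$,
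Theorem~5.7 of that paper is worded with limit points of $\sigma_e$, which are
there identified with those of $\sigma$. The condition stated in its abstract
and used in its proof is (d), and that is the one treated here.
\end{rem}

\end{document}
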